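# Uniform Asymptotics and the Connection Problem for the Integro-Differential Second Painlevé Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical connection formulae for the second Painlevé equation describe the oscillations at $-\infty$ of a solution that decays at $+\infty$. We solve the same problem for the integro-differential second Painlevé equation, whose nonlinearity is an integral against a real measure $\mu$. A single atom gives the classical problem. Here $\mu$ may have any mixture of atomic, absolutely continuous and singular parts, subject only to a half moment and the positivity of an associated weight. We find the amplitude and phase at every value of the spectral variable, with an explicit error bound that requires no smoothness and no separation of atoms. The proof combines a uniform approximation by Kummer functions with an adiabatic invariant.

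## 1. Introduction

For $0<a<1$, the solution of $q''=xq+2q^3$ with $q\sim a\,\mathrm{Ai}(x)$ at $+\infty$ behaves at $-\infty$ like $d|x|^{-1/4}\sin\{\frac23|x|^{3/2}-\frac34d^2\log|x|+\gamma\}$, where

$$d^2=-\pi^{-1}\log(1-a^2),\qquad \gamma=\tfrac34\pi-\tfrac32d^2\log2-\arg\Gamma(-\tfrac12id^2).\tag{1.1}$$

These formulae go back to Ablowitz and Segur [20]; for rigorous treatments see [10, 12]. Bassom, Clarkson, Law and McLeod [3] proved them by approximating solutions of the isomonodromy equation uniformly by parabolic cylinder functions. Later work covers the inhomogeneous equation [11], the limit $a\to1$ [4] and certain matrix solutions [13, 17]; see also [16].

We consider the equation of Amir, Corwin and Quastel [2],

$$u''(x,y)=\{x+y+2v(x)\}\,u(x,y),\qquad v(x)=\int_{\mathbb R}u(x,s)^2\,d\mu(s),\tag{1.2}$$

where $'=\partial/\partial x$, together with the condition

$$u(x,y)\sim\mathrm{Ai}(x+y)\quad\text{as }x\to+\infty,\text{ for every real }y.\tag{1.3}$$

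If $\mu=a^2\delta_0$, then $q=a\,u(x,0)$. Finitely many atoms give the coupled system of Claeys and Doeraene [8], and densities arise from finite-temperature Airy kernels [2, 5, 9].

The closest earlier results are the following. Sinitsyn [21] obtains connection formulae for generic solutions with finitely many negative atoms, by WKB matching and an independent crossing approximation. Charlier and Claeys [6] find the asymptotics of the associated determinant for finitely many atoms whose distances grow with $|x|$. For measures with a continuous part, the analyses of the negative direction in [5, 7, 9] require total mass one, the analogue of the Hastings–McLeod case $a=1$ [15]. We know of no earlier extension of (1.1) to a measure with infinite support.

Write $\langle s\rangle=1+|s|$. Our hypotheses on the real, possibly signed, measure $\mu$ are these.

**H1.** $M=\int\langle s\rangle^{1/2}\,d|\mu|(s)<\infty$.

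**H2.** The weight $w(y)=1-\mu((-\infty,y])$ satisfies $w_*=\inf w>0$.

For positive $\mu$, H2 says that the mass is less than one. By a solution we mean a real solution for which $v$ is continuous and integrable at $+\infty$.

**Theorem A.** *Under H1 and H2, the problem (1.2), (1.3) has exactly one solution on $\mathbb R^2$. There are $C$ and $t_0$, depending only on $M$ and $w_*$, such that for $t\ge t_0$ and all real $y$,*

$$|u(-t,y)|\le C\langle t-y\rangle^{-1/4},\qquad |u'(-t,y)|\le C\langle t-y\rangle^{1/4}.\tag{1.4}$$

Define a measure $\nu$ and functions $\kappa$ and $A>0$ by

$$\nu((-\infty,y])=-\log w(y),\qquad \kappa(y)=\frac{\nu\{y\}}{2\pi},\qquad A(y)^2=\frac{\log w(y-)-\log w(y)}{w(y-)-w(y)},$$

with $A(y)^2=1/w(y)$ where $w$ is continuous. Put $\ell(d)=\log(2+d)/(1+d)$ and

$$\varepsilon(t,y)=\frac{\log t}{\sqrt t}+\int_{s\ne y}\ell\big(\sqrt t\,|s-y|\big)\,d|\mu|(s).$$

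By dominated convergence, $\varepsilon(t,y)\to0$ as $t\to\infty$ for every $y$.

**Theorem B.** *Assume H1 and H2, and let*

$$\Phi(t,y)=\tfrac23(t-y)^{3/2}+\tfrac\pi4+\arg\Gamma(1+i\kappa(y))-\frac1{2\pi}\int\log\frac{8t^{3/2}}{1+2\sqrt t\,|s-y|}\,d\nu(s).\tag{1.5}$$

*Then, for $|y|\le Y$ and $t\ge t_0$,*

$$\begin{aligned}u(-t,y)&=\pi^{-1/2}t^{-1/4}\{A(y)\sin\Phi(t,y)+O(\varepsilon(t,y))\},\\ u'(-t,y)&=-\pi^{-1/2}t^{1/4}\{A(y)\cos\Phi(t,y)+O(\varepsilon(t,y))\}.\end{aligned}\tag{1.6}$$

*Here $t_0$ and the implied constants depend only on $M$, $w_*$ and $Y$.*

**Remarks.**

1. The constants do not depend on the number of atoms or the gaps between them. The atoms may be dense.
2. The connection can be inverted, since $w=A^{-2}$ outside a countable set.
3. H2 cannot be weakened to $w\ge0$, because the Hastings–McLeod solution grows like $\sqrt{t/2}$.
4. With two atoms the error bound is optimal up to a logarithm (Section 8). For a single atom, sharper bounds are known [12].

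As in [3], we work with a linear equation in the spectral variable. Suppressing $x$, put

$$W(z,s)=u(z)u'(s)-u'(z)u(s),\qquad R(z,s)=\frac{W(z,s)}{z-s}.$$

The equation is

$$\begin{aligned}\partial_zu(z)&=u'(z)+\int R(z,s)u(s)\,d\mu(s),\\ \partial_zu'(z)&=(x+z+v)u(z)+\int R(z,s)u'(s)\,d\mu(s).\end{aligned}\tag{1.7}$$

Its singularities fill the support of $\mu$, so they cannot be treated one at a time. We instead integrate it from $z=y$ to $y+i\infty$, where the solution is known. This expresses the amplitude and phase at $y$ through the unknown amplitudes at all other points. The resulting nonlinear equation for the amplitudes turns out to be exactly solvable.

Section 2 identifies the comparison equation. Sections 3 and 4 prove Theorem A and construct the adiabatic invariant. Section 5 contains the uniform approximation, Sections 6 and 7 deduce Theorem B, and Section 8 treats particular measures.

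## 2. Finding the Comparison Equation

Put $x=-t$, $\tau=\sqrt t$ and

$$U_\pm(z)=\sqrt\pi\,\{\tau^{1/2}u(z)\pm i\tau^{-1/2}u'(z)\}.$$

Fix $y$ and let $\alpha=U_+(y)$, so that $U_-(y)=\bar\alpha$. Then (1.6) is the statement $\alpha=-iAe^{i\Phi}+O(\varepsilon)$.

On the ray $z=y+i\xi/\tau$, equations (1.7) read

$$\partial_\xi U_\pm=\pm U_\pm\mp\frac{z+v}{2t}(U_++U_-)+\frac i\tau\int R(z,s)U_\pm(s)\,d\mu(s).\tag{2.1}$$

Since $W(z,y)=\frac i{2\pi}(\bar\alpha U_+-\alpha U_-)$, the point $s=y$ contributes exactly

$$\frac{i\kappa_t}{\xi}\Big(\frac{U_+}{\alpha}-\frac{U_-}{\bar\alpha}\Big)U_\pm(y),\qquad \kappa_t=\frac{|\alpha|^2\mu\{y\}}{2\pi}.\tag{2.2}$$

Keeping only this contribution and the first term of (2.1) suggests that we compare $(U_+/\alpha,\,U_-/\bar\alpha)$ with the solution of

$$\mathcal U_\xi=\mathcal U+\frac{i\kappa_t}\xi(\mathcal U-\mathcal V),\qquad \mathcal V_\xi=-\mathcal V+\frac{i\kappa_t}\xi(\mathcal U-\mathcal V),\qquad \mathcal U(0)=\mathcal V(0)=1.\tag{2.3}$$

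Comparison of power series gives

$$\mathcal U=e^{-\xi}\,{}_1F_1(1+i\kappa_t;1;2\xi),\qquad \mathcal V=e^{-\xi}\,{}_1F_1(i\kappa_t;1;2\xi).$$

These Kummer functions are familiar from polynomials orthogonal with respect to a weight with a jump [14].

By (2.3), $(|\mathcal U|^2-|\mathcal V|^2)_\xi=2|\mathcal U|^2+2|\mathcal V|^2$ for $\xi>0$. Hence $|\mathcal V|\le|\mathcal U|$ and $\mathcal U\neq0$ on $[0,\infty)$. By [18, §13.7],

$$\mathcal U(\xi)\sim\frac{e^{\xi}(2\xi)^{i\kappa_t}}{\Gamma(1+i\kappa_t)}\qquad(\xi\to+\infty).\tag{2.4}$$

The rest of $\mu$ is negligible for bounded $\xi$, but it contributes a phase of order $\log t$ along the whole ray. Theorem 1 below takes this into account.

## 3. The Decaying Solution and its Lax Pair

Let $v$ be real, continuous and integrable at $+\infty$. The linear equation in (1.2) then has exactly one solution satisfying (1.3), and

$$u(x,y)=\mathrm{Ai}(x+y)+2\pi\int_x^\infty\{\mathrm{Ai}(x+y)\mathrm{Bi}(x_1+y)-\mathrm{Bi}(x+y)\mathrm{Ai}(x_1+y)\}\,v(x_1)u(x_1,y)\,dx_1.\tag{3.1}$$

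Put $m(\zeta)=\langle\zeta\rangle^{-1/4}\exp(-\frac23\max(\zeta,0)^{3/2})$. The usual bounds for Airy functions and Gronwall's inequality give

$$|u|+\frac{|u'|}{\langle x+y\rangle^{1/2}}\le C\,m(x+y)\exp\Big(C\int_x^\infty\frac{|v(x_1)|\,dx_1}{\langle x_1+y\rangle^{1/2}}\Big).\tag{3.2}$$

Let $\phi(z)=\mathrm{Ai}(x+z)$ and

$$K(z,s)=\int_x^\infty\mathrm{Ai}(x_1+z)\mathrm{Ai}(x_1+s)\,dx_1=\frac{\phi(z)\phi'(s)-\phi'(z)\phi(s)}{z-s}.$$

For real $s$ we have $K(s,s)\le C\langle x+s\rangle^{1/2}$, and $K(s,s)\sim\tau/\pi$ as $t\to\infty$.

The next lemma is essentially known for piecewise smooth weights [2, 5, 9]. We prove it for general measures by the resolvent calculus of Tracy and Widom [19].

**Lemma 1.** *Suppose also that $\mu$ has compact support. Then (1.2), (1.3) has a solution which is entire in the spectral variable and satisfies (1.7). Moreover*

$$R(z,s)=\int_x^\infty u(x_1,z)u(x_1,s)\,dx_1,\qquad \frac{K(z,\bar z)}{1+M}\le R(z,\bar z)\le\frac{K(z,\bar z)}{w_*},\tag{3.3}$$

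*and $u(x,y+i\eta)\sim\mathrm{Ai}(x+y+i\eta)$ as $\eta\to+\infty$ with $x,y$ fixed.*

*Proof.* Since the Airy transform is unitary, $K$ is the kernel of an orthogonal projection of $L^2(\mathbb R)$ onto a space of entire functions. On this space $T=KwK$ satisfies $w_*\le T\le1+M$.

For the moment define $R(\cdot,s)=T^{-1}K(\cdot,s)$. This kernel is symmetric and obeys the inequalities in (3.3). With $\sigma=1-w$ it satisfies $R=K+K\sigma R=K+R\sigma K$.

Choose $N$ so that $\sigma=0$ on $(-\infty,-N]$. On $L^2(-N,\infty)$ the operator $G=1+R\sigma$ inverts $1-K\sigma$ and depends smoothly on $x$. Also $R=GK$, and $\sigma G$ is symmetric. Set

$$u=G\phi,\qquad p=G\phi',\qquad c_0=\int\sigma u\phi\,ds,\qquad c_1=\int\sigma u\phi'\,ds=\int\sigma p\phi\,ds.$$

The functions $u$ and $p$ extend to entire functions, and they decay faster than exponentially along the positive axis.

Let $Z$ be multiplication by $z$. From $K'=-\phi\otimes\phi$ and $[Z,K]=\phi\otimes\phi'-\phi'\otimes\phi$ we obtain

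$$G'=-u\otimes\sigma u,\qquad R'=-u\otimes u,\qquad [Z,G]=u\otimes\sigma p-p\otimes\sigma u.$$

Using $\phi''=(x+z)\phi$, we find

$$u'=p-c_0u,\qquad p'=(x+z-2c_1)u+c_0p,\qquad c_0'=2c_1-c_0^2.$$

Hence $u''=(x+z-2c_0')u$.

The operator $D=\partial_z-\partial_x$ annihilates $\phi$, and $DK=-\partial_sK$. Apply $D$ to $u=\phi+K\sigma u$ and integrate by parts. This gives $(1-K\sigma)Du=\int K(\cdot,s)u(s)\,d\mu(s)$, which is equivalent to the first equation of (1.7). Since $u=\phi+R\sigma\phi$, it follows that

$$c_0'=-\int u\phi\,d\mu-\int\sigma\phi\,Du\,ds=-\int u\phi\,d\mu-\int(u-\phi)u\,d\mu=-v.$$

This proves (1.2). Differentiating the first equation of (1.7) in $x$ gives the second.

Finally, $|u(z)-\phi(z)|\le K(z,\bar z)^{1/2}\|\sigma u\|_2$, and $\|\sigma u\|_2\le C\|\sigma\phi\|_2$. The ratio $K(z,\bar z)/|\phi(z)|^2$ tends to zero both as $x\to+\infty$ and as $\eta\to+\infty$. This gives both asymptotic statements.

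As $x\to+\infty$, the functions $u$, $p$, $u'$ and $R$ tend to zero. Integrating $R'=-u\otimes u$ and $W'=(s-z)u(z)u(s)$ gives the identity in (3.3) and shows that $R=W/(z-s)$. The integrability of $v$ follows from

$$\int_x^\infty|v|\,dx_1\le\int R(s,s)\,d|\mu|(s)\le C\langle x\rangle^{1/2}.\tag{3.4}$$

∎

**Existence and uniqueness in Theorem A.** Let $u_1,u_2$ be solutions belonging to measures $\mu_1,\mu_2$. Subtracting the equations (3.1) gives, for $x\ge x_0$,

$$|u_1-u_2|\le C\,m(x+y)\int_x^\infty|v_1-v_2|\,dx_1,$$

where $C$ depends on the norms of $v_1,v_2$ in $L^1(x_0,\infty)$. Therefore

$$|v_1-v_2|(x)\le C\int m(x+s)^2\,d|\mu_1-\mu_2|+C\int m(x+s)^2\,d|\mu_1|\int_x^\infty|v_1-v_2|\,dx_1.$$

Now $\int_{x_0}^\infty m(x+s)^2dx\le C\langle x_0\rangle^{1/2}\langle s\rangle^{1/2}$. Gronwall's inequality thus bounds $v_1-v_2$, in both $L^1(x_0,\infty)$ and $L^\infty(x_0,\infty)$, by a multiple of $\int\langle s\rangle^{1/2}d|\mu_1-\mu_2|$. This proves uniqueness.

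For existence take

$$\mu_n=\frac{\mu|_{[-n,n]}}{w(-n-0)},\qquad\text{for which}\qquad\nu_n=\nu|_{[-n,n]}.\tag{3.5}$$

These measures satisfy H1 and H2 with common bounds, and $\int\langle s\rangle^{1/2}d|\mu_n-\mu|\to0$. By (3.4) and the estimate just proved, $v_n$, $u_n$ and $u_n'$ converge. By (3.1), the limit solves the problem for $\mu$. ∎

From now until the last step of Section 7, $\mu$ has compact support. All constants depend only on $M$, $w_*$ and, from Section 5 on, $Y$. We take $t$ sufficiently large in terms of the same quantities.

## 4. Bounds and an Adiabatic Invariant

**Lemma 2.** *The bounds (1.4) hold.*

*Proof.* We denote the spectral variable by $s$.

First let $|s|\le t/4$. For $t/2\le t_1\le t$ put $k=(t_1-s)^{1/2}$ and $E=ku^2+k^{-1}\dot u^2$, where the dot is $d/dt_1$. By (1.2),

$$|\dot E|\le\Big(\frac1{2k^2}+\frac{2|v|}k\Big)E,\qquad kE=(u\dot u)^{\displaystyle\cdot}+2(k^2-v)u^2.$$

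The inequality and (3.4) show that $E(t_1)$ is comparable with $E(t)$ throughout the interval. Integrate the identity, using (3.4) and $\int u^2dt_1\le R(s,s)\le C\tau$. This gives

$$t^{3/2}E(t)\le Ct^{3/2}+CE(t).$$

Hence $E(t)\le C$ for large $t$, which is (1.4).

Now let $|s|\ge t/4$. It suffices to bound the integral in (3.2).

The range $x_1\ge0$ contributes $O(1)$ by (3.4). So does the range $-t/8\le x_1\le0$, since there $|x_1+s|\ge t/8$.

On $-t\le x_1\le-t/8$, split $v$ into the contributions of $|s_1|\le t/32$ and $|s_1|>t/32$. The first is $O(1/\tau)$ by the case already proved, and $\int_{-t}^0\langle x_1+s\rangle^{-1/2}dx_1\le C\tau$. By (3.3), the second has $L^1$ norm at most

$$C\int_{|s_1|>t/32}\langle t-s_1\rangle^{1/2}\,d|\mu|(s_1)\le C.$$

∎

The bounds pass to the limit in (3.5), so Theorem A is now proved.

Since $\langle a+b\rangle\le\langle a\rangle\langle b\rangle$, Lemma 2 and (3.3) give, for all real $s,s_1$,

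$$|U_\pm(s)|\le C\langle s\rangle^{1/4},\qquad |v|\le\frac C\tau,\qquad |R(s,s_1)|\le\frac{C\tau\langle s\rangle^{1/4}\langle s_1\rangle^{1/4}}{1+\tau|s-s_1|}.\tag{4.1}$$

Define the action

$$r(t,s)=\frac\pi\tau\{u'(s)^2+(t-s)u(s)^2\}.$$

By Lemma 2, $|r|\le C\langle s\rangle^{1/2}$.

**Lemma 3.** *There are a Borel function $r_\infty$, with $0\le r_\infty\le1/w_*$, and a kernel $\chi(t;s,s_1)=-\chi(t;s_1,s)$ such that*

$$r(t,s)=r_\infty(s)+\int\chi(t;s,s_1)\,d\mu(s_1)+O\Big(\frac{\langle s\rangle^{1/2}}\tau\Big),\qquad |\chi|\le\frac{C\langle s\rangle^{1/2}\langle s_1\rangle^{1/2}}{1+\tau|s-s_1|}.\tag{4.2}$$

*Proof.* Put $S(s,s_1)=(s-s_1)R(s,s_1)^2$, which is antisymmetric. Substituting (1.7) into $R(s,s)=u'\partial_su-u\,\partial_su'$ gives

$$R(s,s)=\frac{\tau r}\pi-vu^2-\int S(s,s_1)\,d\mu(s_1).\tag{4.3}$$

By (3.3), $\partial_tR(s,s)=u^2$. By (1.2), $\partial_t(uu')=(t-s-2v)u^2-u'^2$. Together these give

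$$\partial_t\frac{R(s,s)}\tau=\frac1{2t^{3/2}}\Big\{\partial_t(uu')+(2s+3v)u^2+\int S\,d\mu\Big\}.\tag{4.4}$$

We integrate each term from $t$ to $\infty$. Since $|uu'|\le C$, the first gives $O(t^{-3/2})$. The term in $v$ gives $O(\langle s\rangle^{1/2}t^{-3/2})$.

For the term in $s$, use $|s|\le\langle s\rangle^{1/2}(\langle t_1-s\rangle^{1/2}+t_1^{1/2})$ and Lemma 2 to get

$$|s|u^2t_1^{-3/2}\le C\langle s\rangle^{1/2}\{t_1^{-3/2}+t_1^{-1}\langle t_1-s\rangle^{-1/2}\}.$$

Summing over the intervals $[2^jt,2^{j+1}t]$ shows that its integral is $O(\langle s\rangle^{1/2}/\tau)$.

For the last term, let $d=|s-s_1|>0$. By (4.1),

$$\int_t^\infty\frac{|S|\,dt_1}{t_1^{3/2}}\le C\langle s\rangle^{1/2}\langle s_1\rangle^{1/2}\int_\tau^\infty\frac{d}{(1+\tau_1d)^2}\,d\tau_1=\frac{C\langle s\rangle^{1/2}\langle s_1\rangle^{1/2}}{1+\tau d}.$$

The same bound holds for $|S|/\tau$.

Thus $r_\infty(s)=\lim_{t\to\infty}\pi R(s,s)/\tau$ exists, and (3.3) bounds it. By (4.3), formula (4.2) holds with

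$$\chi=\frac\pi\tau S-\frac\pi2\int_t^\infty S\,t_1^{-3/2}\,dt_1.\tag{4.5}$$

∎

## 5. The Uniform Approximation Theorem

Fix $|y|\le Y$. Write $\varepsilon=\varepsilon(t,y)$, $\omega=\tau(s-y)$ and $d\bar\mu=\langle s\rangle^{1/2}d|\mu|$. The function $\ell$ is decreasing, and we shall use

$$\frac1{1+d}+\int_1^\infty\frac{d\xi}{\xi(\xi+d)}\le C\ell(d),\qquad \int_{s\ne y}\ell(|\omega|)\,d\bar\mu\le C\varepsilon.\tag{5.1}$$

The second inequality follows by treating $|s-y|\le1$ and $|s-y|>1$ separately.

We also need

$$C^{-1}\le|\alpha|\le C,\qquad r(t,y)=|\alpha|^2+O(t^{-1}).\tag{5.2}$$

Only the lower bound is not immediate. We have $|W(y,s)|\le C|\alpha|\langle s\rangle^{1/4}$ and $S=RW$, so (4.3) gives $R(y,y)\le C\tau(|\alpha|+|\alpha|^2)$. On the other hand, $R(y,y)\ge\tau/C$ by (3.3).

On the ray $z=y+i\xi/\tau$ put

$$k=(t-z)^{1/2},\qquad h=k/\tau,\qquad X_\pm=\sqrt\pi\,(k^{1/2}u\pm ik^{-1/2}u'),$$

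with principal branches. Then $-\pi/4<\arg h\le0$, $|h|\ge\frac12$, and $|h|^2$ is comparable with $1+\xi/\tau^3$. For $\xi\le\tau$ we have $h=1+O(t^{-1})$.

Substitute $R=W/(z-s)$ and $z-s=i(\xi+i\omega)/\tau$ into (1.7). The result is the exact system

$$\partial_\xi X_\pm=\pm\lambda X_\pm+b_\pm X_\mp,\tag{5.3}$$

where

$$\lambda=h+\frac i{2\pi h}\int\frac{r(t,s)\,d\mu(s)}{\xi+i\omega},\qquad b_\pm=\mp\frac i{2k}\int\frac{\{ku(s)\pm iu'(s)\}^2}{\xi+i\omega}\,d\mu(s)\mp\frac v{2\tau k}-\frac i{4\tau k^2}.$$

The comparison system (2.3) has the same form, with coefficients $\lambda^0=1+i\kappa_t/\xi$ and $B^0_\pm=\mp i\kappa_t/\xi$.

**Theorem 1.** *There is $\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$, then uniformly for $0\le\xi<\infty$,*

$$X_+(\xi)=\alpha\,\mathcal U(\xi)\exp\Big\{\int_1^{\max(1,\xi)}(\lambda-\lambda^0)\,d\xi_1\Big\}\,\{1+O(\varepsilon)\}.\tag{5.4}$$

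*Moreover $X_-/X_+\to0$ as $\xi\to\infty$.*

*Proof.* (i) *The range $0\le\xi\le1$.* Here $K(z,\bar z)\le C\tau$, by the asymptotics of the Airy function. By (3.3) and the Cauchy–Schwarz inequality, $|R(z,s)|\le C\tau\langle s\rangle^{1/4}$. Equation (2.1) and Gronwall's inequality then show that $U_\pm(z)$ are bounded. Hence $|W(z,s)|\le C\langle s\rangle^{1/4}$, and so

$$|R(z,s)|\le\frac{C\tau\langle s\rangle^{1/4}}{1+|\omega|}.$$

By (5.1), the points $s\ne y$ contribute $O(\varepsilon)$ to (2.1). In view of (2.2) and (5.2), the pair $(U_+/\alpha,U_-/\bar\alpha)$ therefore satisfies (2.3) with errors $O(\varepsilon)$.

Let $\Delta_1,\Delta_2$ be the differences between this pair and $(\mathcal U,\mathcal V)$. They vanish at $\xi=0$, and

$$(\Delta_1-\Delta_2)_\xi=\Delta_1+\Delta_2+O(\varepsilon).$$

Thus the singular term $(\Delta_1-\Delta_2)/\xi$ is bounded by $\sup_{[0,\xi]}(|\Delta_1|+|\Delta_2|)+C\varepsilon$. Gronwall's inequality gives $\Delta_j=O(\varepsilon)$.

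We have $X_\pm=U_\pm+O(t^{-1})$. Also $|\mathcal U|$ is bounded below on $[0,1]$, because $\kappa_t$ is bounded. This proves (5.4) on $[0,1]$.

(ii) *The ratio $X_-/X_+$ for $\xi\ge1$.* By (3.3),

$$\operatorname{Im}(u\bar u')=R(z,\bar z)\operatorname{Im}z>0.$$

So $iu'/u$ lies in the right half-plane, and its angle with $k$ is less than $3\pi/4$. Consequently $X_+\ne0$, and

$$P=\frac\alpha{\bar\alpha}\,\frac{X_-}{X_+}=\frac\alpha{\bar\alpha}\,\frac{k-iu'/u}{k+iu'/u}$$

is bounded by an absolute constant. With $B_\pm=b_\pm(\bar\alpha/\alpha)^{\pm1}$, the system (5.3) gives

$$(\log X_+)_\xi=\lambda+B_+P,\qquad P_\xi=-2\lambda P+B_--B_+P^2.\tag{5.5}$$

The functions $\mathcal U$ and $P^0=\mathcal V/\mathcal U$ satisfy the same equations with coefficients $\lambda^0,B^0_\pm$.

By (4.1) and $\tau^3|h|^2\ge\xi$, we have $|\lambda-h|+|B_\pm|\le C|h|/\xi$. Since $2\operatorname{Re}h\ge|h|$, it follows that

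$$|P|_\xi\le-|h|\,(|P|-C_1/\xi).$$

If $C_2\ge2C_1$, then $|P|-C_2/\xi$ is decreasing wherever it is nonnegative and $\xi>4$. Taking $C_2$ large gives $|P|\le C_2/\xi$ for all $\xi\ge1$. The same argument applies to $P^0$. In particular,

$$\int_\tau^\infty(|B_+P|+|B^0_+P^0|)\,d\xi\le C\int_\tau^\infty\frac{|h|\,d\xi}{\xi^2}\le\frac C\tau.\tag{5.6}$$

(iii) *Comparison on $1\le\xi\le\tau$.* Separating the point $s=y$ in $\lambda$ and $b_\pm$, and using (5.2), we find

$$|\lambda-\lambda^0|+|B_\pm-B^0_\pm|\le Cg(\xi),\qquad g(\xi)=\frac1t+\int_{s\ne y}\frac{d\bar\mu(s)}{\xi+|\omega|}.$$

By (5.1), $\int_1^\tau g\,\xi^{-1}d\xi\le C\varepsilon$.

The difference $\Delta=P-P^0$ satisfies $\Delta_\xi=-2\Delta+O(|\Delta|/\xi)+O(g)$, and $\Delta(1)=O(\varepsilon)$ by (i). Since $\xi/\xi_1\le1+\xi-\xi_1$ for $1\le\xi_1\le\xi$, Gronwall's inequality yields

$$|\Delta(\xi)|\le C\varepsilon e^{-\xi}+C\int_1^\xi e^{-(\xi-\xi_1)}g(\xi_1)\,d\xi_1.$$

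Therefore

$$\int_1^\tau|B_+P-B_+^0P^0|\,d\xi\le C\int_1^\tau\frac{g+|\Delta|}\xi\,d\xi\le C\varepsilon.$$

Combine this with (5.6), and integrate the first equation of (5.5) and its counterpart for $\mathcal U$ from $\xi=1$. This proves (5.4). ∎

## 6. Connection Data for (1.7)

Put $\theta(z)=\frac23k^3-\frac\pi4$, so that $\partial_\xi(i\theta)=h$. By Lemma 1 and the asymptotics of the Airy function,

$$X_++X_-=2\sqrt\pi\,k^{1/2}u\sim e^{i\theta}\qquad(\xi\to\infty).$$

Theorem 1 then gives $X_+e^{-i\theta}\to1$.

Let $z_*=y+i/\tau$, and note that $i\theta(z_*)=i\theta(y)+1+O(t^{-1})$. Letting $\xi\to\infty$ in (5.4) and using (2.4), we obtain, for $\varepsilon\le\varepsilon_0$,

$$\alpha=2^{-i\kappa_t}\,\Gamma(1+i\kappa_t)\exp\Big\{i\theta(y)-\frac i{2\pi}\int L(s)\,r(t,s)\,d\mu(s)\Big\}\{1+O(\varepsilon)\},\tag{6.1}$$

where

$$L(s)=\int_1^\infty\frac{d\xi}{h(\xi+i\omega)}=\int_{z_*}^{y+i\infty}\frac{\tau\,dz}{k\,(z-s)}.$$

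Define the measure $d\rho=r_\infty\,d\mu$.

**Theorem 2.** *With $\kappa_\infty=\rho\{y\}/2\pi$,*

$$\alpha=\Gamma(1+i\kappa_\infty)\exp\Big\{\tfrac12\rho((-\infty,y))+\tfrac12\pi\kappa_\infty+i\theta(y)-\frac i{2\pi}\int\log\frac{8t^{3/2}}{1+2|\omega|}\,d\rho(s)\Big\}+O(\varepsilon).\tag{6.2}$$

*Proof.* Both $\alpha$ and the main term are bounded, so we may assume $\varepsilon\le\varepsilon_0$. Since $\chi(t;y,y)=0$, Lemma 3, (5.1) and (5.2) give

$$|\alpha|^2=r_\infty(y)+O(\varepsilon),\qquad \kappa_t=\kappa_\infty+O(\varepsilon).\tag{6.3}$$

We first replace $r$ by $r_\infty$ in (6.1). For all $s$,

$$|L(s)|\le\int_1^\infty\frac{d\xi}{|h|\xi}\le C\log t.$$

The antisymmetry of $\chi$ therefore gives

$$\int L\,(r-r_\infty)\,d\mu=\frac12\iint\{L(s)-L(s_1)\}\,\chi(t;s,s_1)\,d\mu(s)\,d\mu(s_1)+O\Big(\frac{\log t}\tau\Big).$$

With $\omega_1=\tau(s_1-y)$, the definition of $L$ and (5.1) show that

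$$|L(s)-L(s_1)|\le C|\omega-\omega_1|\min\{\ell(|\omega|),\ell(|\omega_1|)\}.$$

The factor $|\omega-\omega_1|$ is absorbed by the denominator in (4.2). The integrand vanishes unless at least one of $s,s_1$ differs from $y$. So the double integral is at most

$$C\,\bar\mu(\mathbb R)\int_{s\ne y}\ell(|\omega|)\,d\bar\mu\le C\varepsilon.$$

Next we evaluate $L$. Let $L_0(s)=\log\{4t/(s-z_*)\}$, with the principal branch. For $|s|\le t/2$ put $k_s=(t-s)^{1/2}$. Elementary integration gives

$$L(s)=\frac\tau{k_s}\log\frac{\{k(z_*)+k_s\}^2}{s-z_*}=L_0(s)+O\Big(\frac{\langle s\rangle\log t}t\Big).$$

For $|s|>t/2$, both $L$ and $L_0$ are $O(\log\langle s\rangle)$. In either case

$$|L-L_0|\le C\langle s\rangle^{1/2}\tau^{-1}\log t.$$

As $r_\infty$ is bounded, we may replace $L$ by $L_0$ at a cost $O(\varepsilon)$.

Finally, $L_0(y)=\log(4t^{3/2})+\frac12\pi i$, while for $s\ne y$,

$$L_0(s)=\log\frac{8t^{3/2}}{1+2|\omega|}+\pi i\,\mathbf 1_{s<y}+O\Big(\frac1{1+|\omega|}\Big).$$

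Insert these values in (6.1). The factor $2^{-i\kappa_\infty}$ converts $4t^{3/2}$ into $8t^{3/2}$ at $s=y$, and (6.2) follows. ∎

## 7. Connection Data as $x\to-\infty$

It remains to identify $\rho$. Take the squared modulus of (6.2) and let $t\to\infty$. By (6.3) and the identity $|\Gamma(1+i\kappa)|^2=\pi\kappa/\sinh\pi\kappa$,

$$r_\infty(y)=e^{\rho((-\infty,y))}\,\frac{\rho\{y\}}{1-e^{-\rho\{y\}}}.\tag{7.1}$$

The fraction is read as $1$ when $\rho\{y\}=0$. Since $Y$ was arbitrary, (7.1) holds at every real $y$.

Let $F(y)=\exp\{-\rho((-\infty,y])\}$. By the chain rule for functions of bounded variation [1, Theorem 3.96], $dF$ equals $-F\,d\rho$ away from the atoms of $\rho$, and has mass $F(y)-F(y-)$ at an atom. Hence, by (7.1),

$$dF=-F(y-)\,\frac{1-e^{-\rho\{y\}}}{\rho\{y\}}\,d\rho=-\frac{d\rho}{r_\infty}=-d\mu.$$

Since $F(-\infty)=1$, we conclude that $F=w$. Thus $\rho=\nu$ and $\kappa_\infty=\kappa(y)$, and (7.1) says that $r_\infty=A^2$.

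Formula (6.2) now reads $\alpha=-iA(y)e^{i\Phi(t,y)}+O(\varepsilon)$. This proves Theorem B for compactly supported $\mu$.

For general $\mu$, apply this result to the measures (3.5). The constants are independent of $n$, and $\varepsilon_n\le\varepsilon/w_*$. For fixed $t$ and $y$, the quantities $u_n$, $u_n'$, $A_n$ and $\Phi_n$ converge to $u$, $u'$, $A$ and $\Phi$. Letting $n\to\infty$ completes the proof of Theorem B. ∎

## 8. Application to Particular Measures

**Phases of classical form.** Suppose that $\log|s-y|$ is $|\mu|$-integrable over $s\ne y$. By dominated convergence,

$$\Phi(t,y)=\tfrac23(t-y)^{3/2}-\frac{\nu(\mathbb R)+\frac12\nu\{y\}}{2\pi}\log t+\gamma(y)+o(1),\tag{8.1}$$

where

$$\gamma(y)=\frac\pi4+\arg\Gamma(1+i\kappa(y))-3\kappa(y)\log2+\frac1{2\pi}\int_{s\ne y}\log\frac{|s-y|}4\,d\nu(s).\tag{8.2}$$

For $\mu=a^2\delta_0$ and $y=0$ we have $\kappa=\frac12d^2$ and $a^2A^2=\pi d^2$. Since $\arg\Gamma(1+i\kappa)=\frac\pi2-\arg\Gamma(-i\kappa)$ for $\kappa>0$, we recover (1.1).

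For finitely many negative atoms, (8.2) makes all the phases $\Phi_j^{(n)}$ of [21] vanish modulo $\pi$. These are the exceptional values which that work associates with decaying solutions.

**Phases not of classical form.** For $\mu\ge0$, the integrability condition is also necessary for (8.1). If it fails, the term

$$\frac1{2\pi}\int_{s\neq y}\log\Big(|s-y|+\frac1{2\sqrt t}\Big)\,d\nu(s)$$

in $\Phi$ tends to $-\infty$ but is $o(\log t)$. For example, take $d\nu=ds/(s\log^2s)$ on $(0,\frac12)$ and $y=0$. The phase then contains the term $-\frac1{2\pi}\log\log t$, and Theorem B still applies.

**The thinned Fermi weight.** Let $\mu((-\infty,y])=(1-e^{-b})/(1+e^{-y})$ with $b$ real. Then $w=(1+e^{y-b})/(1+e^y)$ and $\nu(\mathbb R)=b$. The function

$$\exp\Big\{\frac i{2\pi}\int\log(z-s)\,d\nu(s)\Big\}\,\frac{\Gamma\big(\frac12-\frac{iz}{2\pi}\big)}{\Gamma\big(\frac12-\frac{i(z-b)}{2\pi}\big)}$$

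is analytic and zero-free in the upper half-plane. It has constant modulus on the real axis and tends to $(2\pi i)^{ib/2\pi}$ at infinity. It is therefore constant, and its argument on the axis evaluates the integral in (8.2). We obtain

$$u(-t,y)=\frac{t^{-1/4}}{\sqrt{\pi w(y)}}\sin\Big\{\tfrac23(t-y)^{3/2}-\frac b{2\pi}\log\frac{2t}\pi+\frac\pi4+\arg\frac{\Gamma\big(\frac12+\frac{iy}{2\pi}\big)}{\Gamma\big(\frac12+\frac{i(y-b)}{2\pi}\big)}\Big\}+O(t^{-3/4}\log^2t).$$

**The size of the error.** Suppose that $|\mu|\{s:0<|s-y|\le d\}\le Cd^\beta$ for some $0<\beta<1$, as holds for the usual Cantor measure. Then $\varepsilon=O(t^{-\beta/2})$.

If $\mu$ consists of two atoms, at $y$ and $s$, then $\varepsilon=O(t^{-1/2}\log t)$. In this case (4.4) shows that the remainder in (4.2) is $O(t^{-1})$ at $y$. By Theorem B,

$$W(y,s)^2=\pi^{-2}A(y)^2A(s)^2\sin^2\Theta+o(1),\qquad\Theta=\Phi(t,y)-\Phi(t,s).$$

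Here $d\Theta/d\tau\to s-y$, so $\sin^2\Theta$ averages to $\frac12$ in the integral in (4.5). Hence

$$|\alpha|^2=A(y)^2\Big\{1-\frac{\nu\{s\}\cos2\Theta}{2\pi(y-s)\sqrt t}\Big\}+o(t^{-1/2}).$$

So $\varepsilon$ cannot be replaced by $o(t^{-1/2})$ in (1.6).

## References

1. L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
2. G. Amir, I. Corwin and J. Quastel, Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions, *Comm. Pure Appl. Math.* 64 (2011).
3. A. P. Bassom, P. A. Clarkson, C. K. Law and J. B. McLeod, Application of uniform asymptotics to the second Painlevé transcendent, *Arch. Rational Mech. Anal.* 143 (1998).
4. T. Bothner, Transition asymptotics for the Painlevé II transcendent, arXiv:1502.03402.
5. M. Cafasso, T. Claeys and G. Ruzza, Airy kernel determinant solutions to the KdV equation and integro-differential Painlevé equations, arXiv:2010.07723.
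6. C. Charlier and T. Claeys, Large gap asymptotics for Airy kernel determinants with discontinuities, arXiv:1812.01964.
7. C. Charlier, T. Claeys and G. Ruzza, Uniform tail asymptotics for Airy kernel determinant solutions to KdV and for the narrow wedge solution to KPZ, arXiv:2111.14569.
8. T. Claeys and A. Doeraene, The generating function for the Airy point process and a system of coupled Painlevé II equations, *Stud. Appl. Math.* 140 (2018).
9. T. Claeys, G. Glesner, G. Ruzza and S. Tarricone, Jánossy densities and Darboux transformations for the Stark and cylindrical KdV equations, arXiv:2303.09848.
10. P. A. Clarkson and J. B. McLeod, A connection formula for the second Painlevé transcendent, *Arch. Rational Mech. Anal.* 103 (1988).
11. D. Dai and W. Hu, Connection formulas for the Ablowitz–Segur solutions of the inhomogeneous Painlevé II equation, arXiv:1611.05285.
12. P. Deift and X. Zhou, Asymptotics for the Painlevé II equation, *Comm. Pure Appl. Math.* 48 (1995).
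13. J.-H. Du, S.-X. Xu and Y.-Q. Zhao, Asymptotics of Fredholm determinant solutions of the noncommutative Painlevé II equation, arXiv:2505.16830.
14. A. Foulquié Moreno, A. Martínez-Finkelshtein and V. L. Sousa, Asymptotics of orthogonal polynomials for a weight with a jump on [−1,1], arXiv:0904.2514.
15. S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlevé transcendent and the Korteweg–de Vries equation, *Arch. Rational Mech. Anal.* 73 (1980).
16. N. Iorgov, O. Lisovyy, N. Tamarin and Yu. Zhuravlov, Painlevé II connection problem revisited, arXiv:2610.28227.
17. J. Liu, L. Yao and L. Zhang, Asymptotics for the noncommutative Painlevé II equation, arXiv:2507.09472.
18. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
19. C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, *Comm. Math. Phys.* 159 (1994).
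20. H. Segur and M. J. Ablowitz, Asymptotic solutions of nonlinear evolution equations and a Painlevé transcendent, *Physica D* 3 (1981).
21. N. A. Sinitsyn, Multivariable Painlevé-II equation: connection formulas for arbitrary system size, arXiv:2609.14996; for two components see arXiv:2603.22470.
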